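\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Fiber cones of scrolls]{Fiber cones of rational normal scrolls are Cohen--Macaulay by Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

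\begin{abstract}
We give a short, characteristic-free proof of the theorem of Lin and Shen that every rational normal scroll has a Cohen--Macaulay fiber cone. The proof applies Serre duality on the blow-up along the scroll and needs no equations for the fiber cone. It also shows that the fiber cone is normal, and it recovers the regularity, the $a$-invariant and the criterion for being Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the Cohen--Macaulayness of the fiber cones of rational normal scrolls from Serre duality. Let $I$ be an ideal in a polynomial ring over a field $\KK$, generated by forms of one degree. Its \emph{fiber cone} $\calF(I)$ is the $\KK$-algebra generated by these forms. In geometric terms, the forms define a morphism from the blow-up along $I$ to a projective space, and $\calF(I)$ is the homogeneous coordinate ring of the image.

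For the maximal minors of a generic matrix the image is a Grassmannian, and the fiber cone is Cohen--Macaulay by Hochster \cite{Ho}. Conca, Herzog and Valla \cite{CHV} treated balanced scrolls by means of Sagbi bases. For arbitrary scrolls, Sammartano \cite{Sa} found a Gr\"obner basis of the relations of the fiber cone, and Lin and Shen \cite{LS} proved Cohen--Macaulayness by shelling the resulting simplicial complex. Ramkumar and Sammartano \cite{RS} later gave a second proof, as part of a broader theorem that also covers Rees algebras and the Koszul property. They degenerate to a single ideal in the Hilbert scheme, construct a squarefree Gr\"obner basis for the relations of its blow-up algebras, and combine the balanced case with a theorem of Conca and Varbaro.

Let us fix the notation. Given positive integers $n_1,\dots,n_d$, put $c=n_1+\cdots+n_d$ and $N=c+d-1$. Let $R=\KK[x_{i,j}\mid 1\le i\le d,\ 0\le j\le n_i]$, and let $I=I_{n_1,\dots,n_d}$ be generated by the $2$-minors of the $2\times c$ matrix
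\[
\mathbf{X}=\left(\begin{array}{ccc|c|ccc}
x_{1,0}&\cdots&x_{1,n_1-1}&\cdots&x_{d,0}&\cdots&x_{d,n_d-1}\\
x_{1,1}&\cdots&x_{1,n_1}&\cdots&x_{d,1}&\cdots&x_{d,n_d}
\end{array}\right).
\]
This is the ideal of the \emph{rational normal scroll} $\calS\subseteq\PP^N$, a smooth variety of dimension $d$ and codimension $c-1$; see \cite{EH}. We write
\[
\calF=\calF(I)=\bigoplus_{t\ge0}\calF_t,\qquad \calF_t=(I^t)_{2t}.
\]

Our proof of Theorem \ref{thm:main} treats all scrolls at once. It uses no Gr\"obner basis, no degeneration and no previously known case of the theorem. Instead, it computes the local cohomology of $\calF$ on the blow-up of $\PP^N$ along $\calS$. This technique comes from the work of Cutkosky and Herzog \cite{CH} and of H\`a and Trung \cite{HT} on embeddings of blow-ups by forms of higher degree. In our case the morphism given by the minors need not be an embedding, or even generically finite. What we add is the observation that, after Serre duality, one regularity bound for the powers of $I$ gives every vanishing that is required. That bound is due to Bruns, Conca and Varbaro \cite{BCV}. We reprove it in the form needed here, so that the argument rests on textbook facts alone. Section \ref{sec:app} draws further consequences from the same computation.

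\section{Cohen--Macaulayness via the blow-up along the scroll}\label{sec:CM}

In this section we identify the local cohomology of $\calF$ with the cohomology of the powers of a line bundle on the blow-up. The nonnegative powers are controlled directly by the regularity of the powers of $I$, and the negative ones are controlled by duality. The outcome is the main theorem.

\begin{Theorem}\label{thm:main}
For every field $\KK$ and all positive integers $n_1,\dots,n_d$, the fiber cone $\calF(I_{n_1,\dots,n_d})$ is Cohen--Macaulay.
\end{Theorem}

The formation of $\calF$ commutes with field extensions, so we may take $\KK$ algebraically closed. If $c\le2$, then $\calF$ is $\KK$ or a polynomial ring in one variable. We assume from now on that $c\ge3$.

Let $\calI$ be the ideal sheaf of $\calS$, with the convention that $\calI^s=\calO_{\PP^N}$ for $s\le0$. Let $\sigma\colon Z\to\PP^N$ be the blow-up along $\calS$, with exceptional divisor $E$. Then $Z$ is a smooth projective variety of dimension $N$. For integers $m$ and $s$, put
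\[
\calO_Z(m,s)=\sigma^*\calO_{\PP^N}(m)\otimes\calO_Z(-sE).
\]
The following facts hold for the blow-up along any smooth subvariety of codimension $c-1$, and they are well known; compare \cite{BEL}.

\begin{Lemma}\label{lem:blowup}
The canonical bundle of $Z$ is $\omega_Z=\calO_Z(-N-1,\,2-c)$. Moreover, if $s\ge 2-c$, then for all $j$ and $m$,
\[
H^j(Z,\calO_Z(m,s))=H^j(\PP^N,\calI^s(m)).
\]
\end{Lemma}

\begin{proof}
The first formula is \cite[Exercise II.8.5]{Ha}. For the second, it suffices to show that the natural map $\calI^s\to\sigma_*\calO_Z(-sE)$ is bijective and that the higher direct images of $\calO_Z(-sE)$ vanish. Both hold for $s\gg0$ by Serre's theorems. Now $E\to\calS$ is a $\PP^{c-2}$-bundle with $\calO_Z(-E)|_E=\calO_E(1)$. Hence, for $s\ge2-c$, the sheaf $\calO_E(s)$ has direct image $\calI^s/\calI^{s+1}$ and no higher direct images. Descending induction on $s$, using
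\[
0\to\calO_Z(-(s+1)E)\to\calO_Z(-sE)\to\calO_E(s)\to0,
\]
finishes the proof.
\end{proof}

Besides this lemma, we need two properties of the powers of $\calI$. They will be proved in Proposition \ref{prop:powers}, independently of the theorem. For every $t\ge0$,
\begin{align}
H^j(\PP^N,\calI^t(m))&=0\qquad\text{if $j\ge1$ and $m\ge 2t-j$},\label{eq:reg}\\
H^0(\PP^N,\calI^t(2t))&=(I^t)_{2t}.\label{eq:sections}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minors of $\mathbf X$ generate the line bundle $L=\calO_Z(2,1)$. They define a surjective morphism $\varphi\colon Z\to W=\Proj\calF$ with $\varphi^*\calO_W(1)=L$. The minors also satisfy the Pl\"ucker relations, so $W$ lies in the Grassmannian of $2$-dimensional subspaces of $\KK^c$. Therefore
\[
r:=\dim W\le\min\{N,\,2c-4\}.
\]

We first consider nonnegative powers of $L$. Lemma \ref{lem:blowup}, together with \eqref{eq:reg} and \eqref{eq:sections}, gives
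\begin{equation}\label{eq:pos}
H^0(Z,L^t)=\calF_t\quad\text{and}\quad H^i(Z,L^t)=0\qquad\text{for $t\ge0$ and $i\ge1$}.
\end{equation}

For negative powers, we claim that
\begin{equation}\label{eq:neg}
H^i(Z,L^{-t})=0\qquad\text{for $t\ge1$ and $0\le i<r$}.
\end{equation}
Put $s=t+2-c$, so that $\omega_Z\otimes L^t=\calO_Z(2t-N-1,s)$. By Serre duality and Lemma \ref{lem:blowup},
\begin{equation}\label{eq:dual}
H^i(Z,L^{-t})^*\cong H^{N-i}\bigl(\PP^N,\calI^{s}(2t-N-1)\bigr).
\end{equation}
Note that $N-i\ge1$. If $s\le0$, the right side is a higher cohomology group of $\calO_{\PP^N}(2t-N-1)$, and it vanishes because $2t-N-1\ge-N$. If $s>0$, it vanishes by \eqref{eq:reg}, because
\[
(2t-N-1)-\bigl(2s-(N-i)\bigr)=2c-5-i\ge0 .
\]
This proves \eqref{eq:neg}.

It remains to pass from $Z$ to $W$. For $t\gg0$, the Leray spectral sequence and Serre vanishing give $H^0(W,(R^i\varphi_*\calO_Z)(t))=H^i(Z,L^t)$. Thus \eqref{eq:pos} shows that $\varphi_*\calO_Z=\calO_W$ and that $R^i\varphi_*\calO_Z=0$ for $i\ge1$. Consequently,
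\begin{equation}\label{eq:descend}
H^i(W,\calO_W(t))=H^i(Z,L^t)\qquad\text{for all $i\ge0$ and $t\in\ZZ$}.
\end{equation}
Let $\frakm$ be the irrelevant ideal of $\calF$. The module $H^{i+1}_\frakm(\calF)$ is the cokernel of $\calF\to\bigoplus_tH^0(W,\calO_W(t))$ when $i=0$, and it is $\bigoplus_tH^i(W,\calO_W(t))$ when $i\ge1$. By \eqref{eq:pos}, \eqref{eq:neg} and \eqref{eq:descend}, it vanishes for $0\le i<r$. Also $H^0_\frakm(\calF)=0$, since $\calF$ is a domain of positive dimension. Hence $\calF$ has depth $r+1=\dim\calF$.
\end{proof}

Properties \eqref{eq:reg} and \eqref{eq:sections} follow at once from the fact that each $I^t$ has a linear resolution \cite[Corollary 3.9]{BCV}. A reader who accepts this fact can skip to Section \ref{sec:app}. For completeness we give a direct proof, which starts from the generic matrix.

Let $S=\KK[u_1,\dots,u_c,v_1,\dots,v_c]$, and let $J$ be the ideal generated by the minors $[\alpha,\beta]=u_\alpha v_\beta-u_\beta v_\alpha$ with $\alpha<\beta$. A product $\mu=[\alpha_1,\beta_1]\cdots[\alpha_k,\beta_k]$ has \emph{length} $k$ and \emph{weight} $\sum_i(\alpha_i+\beta_i)$. It is \emph{standard} if $\alpha_1\le\cdots\le\alpha_k$ and $\beta_1\le\cdots\le\beta_k$. In that case we put $\alpha(\mu)=\alpha_k$, with $\alpha(1)=1$ for the empty product. For $1\le\alpha<c$, let $B_\alpha$ be the set of monomials
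\[
u_{i_1}\cdots u_{i_h}v_{i_{h+1}}\cdots v_{i_q},\qquad 0\le h\le q,\quad\alpha\le i_1\le\cdots\le i_q\le c .
\]
The ring $A_\alpha=S/\bigl(J+(u_i,v_i\mid i<\alpha)\bigr)$ is the coordinate ring of the Segre variety $\PP^1\times\PP^{c-\alpha}$. It has $\KK$-basis $B_\alpha$, and it has regularity $1$ by the Eagon--Northcott complex. We use the classical straightening law in the following form.

\begin{Lemma}[{\cite[Chapter 4]{BV}}]\label{lem:straight}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item By the Pl\"ucker relations, every product of $2$-minors is a $\KK$-linear combination of standard products of the same length and weight.
\item The elements $\mu\nu$, with $\mu$ standard and $\nu\in B_{\alpha(\mu)}$, form a $\KK$-basis of $S$.
\end{enumerate}
\end{Lemma}

\begin{Proposition}\label{prop:powers}
Properties \eqref{eq:reg} and \eqref{eq:sections} hold for every $t\ge0$.
\end{Proposition}

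\begin{proof}
The case $t=0$ is clear, so let $t\ge1$. We first show that $J^t$ has a linear resolution, which is a special case of a theorem of Akin, Buchsbaum and Weyman \cite[Theorem 5.4]{ABW}. We then restrict that resolution to $\PP^N$.

\subsection{The generic matrix}
List the standard products as $\mu_1=1,\mu_2,\mu_3,\dots$, by increasing length and, within each length, by decreasing weight. Let $k_p$ be the length of $\mu_p$, and consider the ideals $M_p=(\mu_p,\mu_{p+1},\dots)$ of $S$. By Lemma \ref{lem:straight}(i), each power of $J$ is one of the $M_p$, and $J\mu_p\subseteq M_{p+1}$.

For $i<\alpha<\beta$ we have
\[
u_i[\alpha,\beta]=u_\alpha[i,\beta]-u_\beta[i,\alpha],\qquad
v_i[\alpha,\beta]=v_\alpha[i,\beta]-v_\beta[i,\alpha],
\]
and the minors on the right have smaller weight than $[\alpha,\beta]$. Applying this to the last factor of $\mu_p$ and using Lemma \ref{lem:straight}(i) again, we get $u_i\mu_p,\,v_i\mu_p\in M_{p+1}$ for $i<\alpha(\mu_p)$. So multiplication by $\mu_p$ induces a surjection
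\[
A_{\alpha(\mu_p)}(-2k_p)\twoheadrightarrow M_p/M_{p+1}.
\]
Summed over $p$, the Hilbert series of the targets give the Hilbert series of $S$. By Lemma \ref{lem:straight}(ii), so do those of the sources. Hence all these surjections are isomorphisms.

It follows that $S/J^t$ has a finite filtration whose quotients have the form $A_\alpha(-2k)$ with $k\le t-1$. Thus $\reg(S/J^t)\le2t-1$, which means that $J^t$ has a linear resolution.

\subsection{Restriction to the scroll}
Sending the generic matrix to $\mathbf X$ embeds $\PP^N$ in $\PP^{2c-1}=\Proj S$ as a linear subspace of codimension $c-d$. The ideal sheaf $\calJ$ of $J$ defines the smooth Segre variety $\Sigma$ of dimension $c$, and $\Sigma\cap\PP^N=\calS$ has dimension $d$. So at each point of $\calS$, the $c-d$ equations of $\PP^N$ form a regular sequence on $\calO_\Sigma$. They then form a regular sequence on each $\calJ^k/\calJ^{k+1}$, as this sheaf is locally free on $\Sigma$. Therefore
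\[
\Tor_i(\calO_{\PP^{2c-1}}/\calJ^t,\calO_{\PP^N})=0\qquad\text{for $i\ge1$},
\]
and the sheafified minimal resolution of $S/J^t$ stays exact on $\PP^N$. We obtain a finite exact sequence
\[
\cdots\to\calO_{\PP^N}(-2t-2)^{b_2}\to\calO_{\PP^N}(-2t-1)^{b_1}\to\calO_{\PP^N}(-2t)^{b_0}\to\calI^t\to0,
\]
whose last map is given by generators of $I^t$.

Break this sequence into short exact sequences. If $j\ge1$ and $m\ge2t-j$, then $H^{j+p}(\calO_{\PP^N}(m-2t-p))=0$ for all $p\ge0$, which gives \eqref{eq:reg}. Likewise, $H^p(\calO_{\PP^N}(-p))=0$ for all $p\ge1$, so $H^0(\calO_{\PP^N})^{b_0}\to H^0(\calI^t(2t))$ is onto. This gives \eqref{eq:sections}.
\end{proof}

\section{Applications of the cohomology computation}\label{sec:app}

We keep the notation of Section \ref{sec:CM}. The first application concerns the singularities of $\calF$. For balanced scrolls it is contained in \cite{CHV}; see \cite[Section 9]{RS} for related questions.

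\begin{Theorem}
The fiber cone $\calF$ is a normal domain. In characteristic zero it has rational singularities.
\end{Theorem}

\begin{proof}
Let $T$ be the total space of $L^{-1}$, which is a smooth variety. By \eqref{eq:pos}, we have $H^0(T,\calO_T)=\calF$ and $H^i(T,\calO_T)=0$ for $i\ge1$. The first equality shows that $\calF$ is normal. Together they say that the projective morphism $f\colon T\to\Spec\calF$ satisfies $Rf_*\calO_T=\calO_{\Spec\calF}$. In characteristic zero, the target of such a morphism from a smooth variety has rational singularities, by Kov\'acs \cite[Theorem 1]{Ko}.
\end{proof}

The second application concerns the invariants computed in \cite[Section 3]{LS}, where they are obtained by comparison with the balanced case. If $c<d+4$, then $\calF$ is the coordinate ring of the whole Grassmannian \cite[Remark 3.15]{Sa}. That ring is well known to be Gorenstein, with dimension $2c-3$ and $a$-invariant $-c$. In the remaining cases the invariants can be read off from \eqref{eq:dual}.

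\begin{Theorem}
Suppose that $c\ge d+4$.
\begin{enumerate}[\upshape(i)]
\item The fiber cone has dimension $c+d$, and its $a$-invariant is $-\lceil (c+d)/2\rceil$.
\item Its Castelnuovo--Mumford regularity is $\lfloor (c+d)/2\rfloor$. This is also the reduction number of $I$.
\item It is Gorenstein if and only if $c=d+4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Omega$ be the graded dual of $H^{N+1}_\frakm(\calF)$. By \eqref{eq:descend} and Serre duality,
\[
\Omega\cong\bigoplus_{t\in\ZZ}H^0(Z,\omega_Z\otimes L^t).
\]
We have $\Omega_t=0$ for $t\le0$ by \eqref{eq:pos}, and $\Omega_t\cong R_{2t-c-d}$ for $1\le t\le c-2$ by Lemma \ref{lem:blowup}. Put $t_0=\lceil(c+d)/2\rceil$. Since $t_0\le c-2$, the module $\Omega$ is nonzero and begins in degree $t_0$. As $\dim\calF\le N+1$, it follows that $\dim\calF=N+1=c+d$ and that $\Omega$ is the canonical module. This proves (i).

Because $\calF$ is Cohen--Macaulay, its regularity is $c+d-t_0$. This number is also the top degree of $\calF$ modulo any linear system of parameters, which is the reduction number of $I$. This proves (ii).

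If $c=d+4$, then $\omega_Z=L^{2-c}$, so $\Omega\cong\calF(2-c)$. Suppose that $c>d+4$. If $c+d$ is odd, then $\Omega_{t_0}\cong R_1$ has larger dimension than $\calF_0$. If $c+d$ is even, then $t_0+1\le c-2$, and $\Omega_{t_0+1}\cong R_2$ has larger dimension than $\calF_1$. In both cases $\Omega\not\cong\calF(-t_0)$, which proves (iii).
\end{proof}

\end{document}
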